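# Limiting Laws for the Largest Canonical Correlations in High-dimensional Cointegration Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest sample canonical correlations underlying Johansen's cointegration test when the number of series is proportional to the sample size. Bykhovskaya and Gorin obtained an Airy$_1$ limit for a cyclic modification of the test under Gaussian innovations, and conjectured that normality is not needed. We prove the conjecture, for every fixed lag order, when the innovations are linear mixtures of independent variables with $4+\tau$ moments. We also show that the same limit holds for Johansen's unmodified statistic with a restricted trend. The main tool is a comparison theorem for the number of negative eigenvalues of a shift-invariant quadratic form on a random subspace. It requires no local law for the non-Gaussian model.

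## 1. Introduction

Cointegration, the existence of stationary linear combinations of nonstationary series, is a basic notion in time series econometrics. The standard tool for detecting it is Johansen's likelihood ratio test [10, 11]. The test uses the largest sample canonical correlations between the increments and the lagged levels of the series.

The classical theory keeps the number $N$ of series fixed. When $N$ is comparable to the sample size $T$, the classical critical values lead to severe over-rejection [15]. Valid critical values in this regime have been derived for Gaussian data and a modified statistic. Economic and financial data are rarely Gaussian, so it matters whether these restrictions are real.

### 1.1. The Problem

Consider the vector autoregression of order $k$,
$$
\Delta y_t=\Pi y_{t-1}+\sum_{j=1}^{k-1}\Gamma_j\Delta y_{t-j}+\mu+\Omega\xi_t ,
$$
where $y_0,\dots,y_T\in\mathbb R^N$ are observed and $\Omega$ is an invertible $N\times N$ matrix. As in [2, 3], we work under the null hypothesis
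$$
\Pi=\Gamma_1=\dots=\Gamma_{k-1}=0, \tag{1.1}
$$
with $y_0$, $\mu$ and $\Omega$ arbitrary. For $k=1$ this is exactly the hypothesis of no cointegration. We consider two sets of statistics.

*Johansen's statistics.* Regress $\Delta y_t$ and $(y_{t-1}^{\intercal},t)^{\intercal}$ on $1,\Delta y_{t-1},\dots,\Delta y_{t-k+1}$, over $t=k,\dots,T$. Let $\lambda_1^J\ge\dots\ge\lambda_N^J$ be the squared canonical correlations between the two sets of residuals. This is the specification with a trend restricted to the cointegrating relations [11].

*The cyclic statistics of [2, 3].* Put $\tilde y_t=y_{t-1}-\frac{t-1}{T}(y_T-y_0)$. Regress $\Delta y_t$ and $\tilde y_t$ on $1,\Delta y_{t-1},\dots,\Delta y_{t-k+1}$, over $t=1,\dots,T$, with time indices read modulo $T$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the squared canonical correlations between the residuals.

For Gaussian $\xi_t$, Bykhovskaya and Gorin [2, 3] proved that the largest $\lambda_j$ converge, after rescaling, to the Airy$_1$ point process. They conjectured in [2], with support from simulations, that this remains true for non-Gaussian innovations with enough moments. To our knowledge the conjecture has remained open, and the limiting law of $\lambda_1^J$ has not been derived even for Gaussian data.

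### 1.2. Our contributions

We prove the conjecture when the coordinates of $\xi_t$ are independent with $4+\tau$ moments. No symmetry or moment matching is assumed. We then show that $\lambda_j^J-\lambda_j=o_P(T^{-2/3})$ for each fixed $j$. The same critical values therefore apply to Johansen's own test.

Our approach resembles the treatment of divergent spiked eigenvalues by Cai, Han and Pan [4]. They pass to a determinantal equation in which the spikes appear only through their inverses. The random quadratic forms in that equation are then analyzed one column at a time.

A random walk is an extreme case of divergent spikes: its temporal covariance has eigenvalues of order $(T/l)^2$, $l=1,2,\dots$. We invert the whole summation operator and obtain a determinantal equation with bounded coefficients. Each series enters this equation through a $2k\times2k$ matrix of quadratic forms, so the series can be replaced one at a time. The same matrix yields the sticking of $\lambda_j^J$ to $\lambda_j$, in analogy with the sticking of the nonspiked eigenvalues in [4].

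We do not treat positive cointegration rank or nonzero $\Gamma_j$, and we do not claim that the moment condition is optimal.

### 1.3. Background and related work

Onatski and Wang [15] showed that the empirical distribution of the squared canonical correlations converges to a Wachter law. In [16] they proved that the extreme ones converge to the endpoints of its support. The fluctuation results of [2, 3] rest on a coupling with the Jacobi ensemble, which uses the rotation invariance of Gaussian data.

For two independent samples, the Tracy–Widom law of the largest canonical correlation is due to Johnstone [12] in the Gaussian case. Han, Pan and Yang [9] and Yang [19] extended it to general entries. Recent work gives local laws and edge universality for sample covariance matrices with dependent coordinates [5, 8, 14]. These results do not cover our model, in which both samples are linear filters of the same $N$ series.

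Our argument belongs to the family of Green function comparisons [7]. Replacement of whole vectors at the spectral edge was used by Pillai and Yin [17] and by Bao, Pan and Zhou [1]. Smooth cutoffs inside a replacement argument go back to Tao and Vu [18], and Knowles and Yin [13] transfer local laws from the Gaussian case by comparison. Here we put every a priori resolvent bound into the cutoff. As a result, the only spectral input concerns the eigenvalues of the Gaussian model.

### 1.4. Organization of the paper

Section 2 states the limiting laws and the comparison theorem. Section 3 applies them to testing. All proofs are in Section 4.

## 2. Asymptotics for the Largest Canonical Correlations

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{\max}$ for the operator norm, the Frobenius norm and the largest modulus of an entry. The orthogonal projection onto a subspace $V$ is $P_V$. The *compression* of an operator $A$ to $V$ is $P_VA|_V$. The standard basis vectors are $e_t$. The constants $c,C>0$ may change from line to line, and "w.p.a.1" means with probability approaching one. Fix a small $\tau>0$.

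**Assumption 1.** The variables $\xi_{it}$ are independent, and for each $i$ their law does not depend on $t$. Moreover $\mathbb E\xi_{it}=0$, $\mathbb E\xi_{it}^2=1$ and $\mathbb E|\xi_{it}|^{4+\tau}\le\tau^{-1}$.

**Assumption 2.** The lag order $k\ge1$ is fixed, $T\to\infty$, and $k+1+\tau\le T/N\le\tau^{-1}$.

With $n=T-(k-2)N$, define
$$
\lambda_\pm=\frac{N}{n^2}\Big(\sqrt{2(n-N)}\pm\sqrt{n-2N}\Big)^2,\qquad
\sigma_T=n^{-2/3}\Big(\frac{4\lambda_+^2(1-\lambda_+)^2}{\lambda_+-\lambda_-}\Big)^{1/3}.
$$
Then $c\le\lambda_+\le1-c$, and $\sigma_T$ is of order $T^{-2/3}$. Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process, so that $\mathfrak a_1$ has the type-1 Tracy–Widom law.

### 2.1. Limiting laws

**Theorem 2.1.** Under (1.1) and Assumptions 1 and 2, for every fixed $r$,
$$
\sigma_T^{-1}(\lambda_1-\lambda_+,\dots,\lambda_r-\lambda_+)\xrightarrow{D}(\mathfrak a_1,\dots,\mathfrak a_r). \tag{2.1}
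$$

The next result removes the cyclic modification.

**Theorem 2.2.** Under the same conditions, $\lambda_j^J-\lambda_j=o_P(T^{-2/3})$ for every fixed $j$. In particular, (2.1) holds with $\lambda_j^J$ in place of $\lambda_j$.

### 2.2. A comparison theorem

Let $\mathbb H\subset\mathbb R^T$ be the space of vectors with zero sum. Let $L$ be the cyclic lag, $(Lv)_t=v_{t-1}$. For a list $X=(x_1,\dots,x_p)$ of vectors in $\mathbb R^T$, set
$$
V(X)=\operatorname{span}\{P_{\mathbb H}L^jx_i:\ i\le p,\ 0\le j<k\},\qquad \mathcal N(X)=\mathbb H\ominus V(X).
$$
Call $X$ *nondegenerate* if $\dim V(X)=kp$. For a symmetric operator $\mathbf D$ on $\mathbb H^d$, let $\nu(\mathbf D,X)$ be the number of negative eigenvalues of its compression to $\mathcal M(X)=\mathcal N(X)^d$.

The data give the list $X$ with $x_i=T^{-1/2}(\xi_{i1},\dots,\xi_{iT})^{\intercal}$, $i\le N$. We write $X^0$ for the same list with standard Gaussian $\xi_{it}$.

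**Theorem 2.3.** Suppose that Assumptions 1 and 2 hold, and fix $d$ and $r$. Let $\mathbf D_1,\dots,\mathbf D_r$ be deterministic symmetric operators on $\mathbb H^d$ that have bounded norm and commute with $I_d\otimes L$. Suppose that the eigenvalues $\theta_a$ of the compression of each $\mathbf D_b$ to $\mathcal M(X^0)$ satisfy, for every fixed $\varepsilon>0$,
$$
\sum_a|\theta_a|^{-1}\le CT,\qquad \sum_a\theta_a^{-2}\le T^{4/3+\varepsilon}\qquad\text{w.p.a.1.} \tag{2.2}
$$
Then $X$ is nondegenerate w.p.a.1. Moreover, the total variation distance between the laws of $(\nu(\mathbf D_b,X))_{b\le r}$ and $(\nu(\mathbf D_b,X^0))_{b\le r}$ tends to zero.

## 3. Testing for Cointegration

Up to a factor equal to the sample size, Johansen's statistic for rank zero against rank at most $r$ is $\mathrm{LR}(r)=-\sum_{j\le r}\log(1-\lambda_j^J)$. The case $r=1$ is the maximum eigenvalue test. Theorem 2.2 and the delta method give its null distribution.

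**Corollary 3.1.** Under (1.1) and Assumptions 1 and 2, for every fixed $r$,
$$
\frac{1-\lambda_+}{\sigma_T}\Big(\mathrm{LR}(r)+r\log(1-\lambda_+)\Big)\xrightarrow{D}\mathfrak a_1+\dots+\mathfrak a_r .
$$

The centering and scaling depend only on $N$, $T$ and $k$, so no feature of the innovations has to be estimated. If the trend is dropped from the level variables, the canonical correlations can only decrease. The same critical values then give a test whose asymptotic size is at most the nominal level.

## 4. Proofs

We first prove Theorem 2.3. We write down a smooth function $F$ of the series that records both the eigenvalue counts and all the resolvent bounds we need. The bounds hold for $X^0$ by symmetry. Replacing one Gaussian series decreases $\mathbb EF$ by at most $o(1/T)$, so the counts and the bounds pass to $X$ together.

### 4.1. Preliminaries

**Truncation.** Fix $\phi\in(0,1/6]$ with $(4+\tau)(1/2-\phi)>2$, and put $q=T^{-\phi}$. By Markov's inequality, $\max|\xi_{it}|\le T^{1/2}q$ w.p.a.1. The space $V(X)$ is unchanged when a series is rescaled or shifted by a constant. After truncating and standardizing each series, we may therefore assume that the coordinates of each $x_i$ are i.i.d. with
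$$
\mathbb Ex_{it}=0,\qquad \mathbb Ex_{it}^2=T^{-1},\qquad \mathbb Ex_{it}^4\le CT^{-2},\qquad |x_{it}|\le2q. \tag{4.1}
$$
Set
$$
\ell=T^{\epsilon},\qquad \eta=T^{-2/3}\ell^{-1},
$$
where $\epsilon>0$ is sufficiently small compared with $\phi$. The exponent in $\ell^C$ never depends on $\epsilon$.

Let $x$ satisfy (4.1) and let $A$ be deterministic. By [6, Lemma 3.8], for every fixed $D$, with probability at least $1-T^{-D}$,
$$
|x^{\intercal}Ax-T^{-1}\operatorname{tr}A|\le\ell\,\big(q\|A\|_{\max}+T^{-1}\|A\|_F\big). \tag{4.2}
$$
Rosenthal's inequality for the diagonal part, and Burkholder's inequality applied twice for the off-diagonal part, give
$$
\mathbb E|x^{\intercal}Ax-T^{-1}\operatorname{tr}A|^4\le C\big(T^{-4}\|A\|_F^4+T^{-1}q^4\|A\|_{\max}^4\big). \tag{4.3}
$$
For $x^0\sim N(0,I/T)$ both bounds hold without the terms involving $\|A\|_{\max}$, by the Hanson–Wright inequality.

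**The resolvent.** Let $\mathbf D$ be one of the $\mathbf D_b$. Let $(\theta_a,w_a)$ be the eigenpairs of its compression to $\mathcal M=\mathcal M(X)$, and define the $dT\times dT$ matrix
$$
\mathbf G=\sum_a\frac{w_aw_a^{\intercal}}{\theta_a-\mathrm i\eta}.
$$
It satisfies
$$
\|\mathbf G\|\le\eta^{-1},\qquad \operatorname{Im}\mathbf G=\eta\,\mathbf G^*\mathbf G. \tag{4.4}
$$
For $x\in\mathbb R^T$, let $\mathbf x=I_d\otimes(x,Lx,\dots,L^{k-1}x)$, which has $dk$ columns. Put
$$
g(x)=\mathbf x^{\intercal}\mathbf G\mathbf x,\qquad m=\frac1T\sum_{t=1}^Tg(e_t).
$$
Thus $m$ is the mean of $g(x)$ over any independent centered $x$ with covariance $I/T$. We also use
$$
Y=\eta\operatorname{tr}\operatorname{Im}\mathbf G=\eta^2\|\mathbf G\|_F^2=\sum_a\frac{\eta^2}{\theta_a^2+\eta^2},\qquad
\tilde\nu=\frac1\pi\sum_a\operatorname{arccot}\frac{\theta_a}{\eta}-\frac\eta\pi\operatorname{Re}\operatorname{tr}\mathbf G ,
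$$
with $\operatorname{arccot}$ taking values in $(0,\pi)$. Equivalently, $\tilde\nu=\sum_a\varphi(\theta_a/\eta)$, where $\varphi(u)=\frac2\pi\int_u^\infty(1+v^2)^{-2}dv$. We have $\varphi(-u)=1-\varphi(u)$, and $\varphi(u)\le(1+u^2)^{-1}$ for $u\ge0$. Hence
$$
|\tilde\nu-\nu(\mathbf D,X)|\le Y. \tag{4.5}
$$

The complex symmetric $dk\times dk$ matrices with positive definite imaginary part form a convex set of invertible matrices. On this set, $\arg\det$ denotes the continuous branch with $\arg\det(\mathrm iI)=dk\pi/2$.

**Lemma 4.1.** Let $X$ be any nondegenerate list, and mark quantities of $(X,x)$ by a superscript $+$. Then $(X,x)$ is nondegenerate if and only if $g=g(x)$ is invertible. In that case $\operatorname{Im}g>0$ and
$$
\mathbf G^+=\mathbf G-\mathbf G\mathbf x\,g^{-1}\mathbf x^{\intercal}\mathbf G, \tag{4.6}
$$
$$
\pi(\tilde\nu^+-\tilde\nu)=-\arg\det g-\eta\operatorname{Re}\operatorname{tr}(\mathbf G^+-\mathbf G), \tag{4.7}
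$$
$$
|Y^+-Y|\le2dk,\qquad \|m^+-m\|\le C/(T\eta). \tag{4.8}
$$

*Proof.* We have $\mathcal M^+=\mathcal M\cap\ker\mathbf x^{\intercal}$. Nondegeneracy means that $P_{\mathcal M}\mathbf x$, or equivalently $\mathbf G\mathbf x$, is injective. Since $\operatorname{Im}g=\eta(\mathbf G\mathbf x)^*\mathbf G\mathbf x$, this is equivalent both to $\operatorname{Im}g>0$ and to the invertibility of $g$.

Formula (4.6) is Schur's formula. The corresponding identity for determinants is
$$
\prod_a(\theta_a^+-\mathrm i\eta)=\frac{\det g}{\det(\mathbf x^{\intercal}P_{\mathcal M}\mathbf x)}\prod_a(\theta_a-\mathrm i\eta).
$$
Taking arguments gives (4.7), and letting $\eta\to\infty$ confirms the branch. Finally, $\mathbf G^+-\mathbf G$ has rank at most $dk$ and norm at most $2/\eta$, which gives (4.8). ∎

### 4.2. Proof of Theorem 2.3

For each $\mathbf D_b$ define
$$
Z_1=16Y,\qquad Z_2=\ell^{-2}\|m^{-1}\|_F^2,\qquad Z_4=\ell^8\|g(e_T)-m\|_F^2,
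$$
$$
Z_3=e^{-\ell}\sum_{\alpha,\beta}\big(\cosh\operatorname{Re}\mathbf G_{\alpha\beta}+\cosh\operatorname{Im}\mathbf G_{\alpha\beta}\big),
$$
with $Z_2=\infty$ if $m$ is singular. The quantity $Z_3$ is a smooth substitute for the largest entry: $Z_3\le6$ implies $\|\mathbf G\|_{\max}\le2\ell$. The quantity $Z_4$ is needed only for Theorem 2.2.

#### The Gaussian model

**Lemma 4.2.** Under (2.2), w.p.a.1 the list $X^0$ is nondegenerate and $Z_1,\dots,Z_4\le1$.

*Proof. Nondegeneracy.* View $X^0$ as a $T\times N$ matrix and let $X_k=P_{\mathbb H}(X^0,LX^0,\dots,L^{k-1}X^0)$. We show that its smallest singular value is at least $c$ w.p.a.1.

Let $u=(u_0,\dots,u_{k-1})\in\mathbb R^{kN}$ be a unit vector. The Gaussian vector $X_ku$ has a circulant covariance with eigenvalues $T^{-1}p_u(2\pi l/T)$, $1\le l<T$, on $\mathbb H$. Here $p_u(\omega)=\|\sum_je^{\mathrm ij\omega}u_j\|^2$ is a nonnegative trigonometric polynomial of degree less than $k$ and mean one.

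Put $\delta=1/(3k+3)$. By the Remez inequality there is $c>0$, independent of $u$, such that $\{p_u<c\}$ has normalized measure at most $\delta$. This set consists of at most $k$ arcs, so at least $(1-2\delta)T$ of the eigenvalues are at least $c/T$. Hence $\mathbb P(\|X_ku\|\le2\varrho)\le(C\varrho)^{(1-2\delta)T}$ for small $\varrho$.

We also have $\|X_k\|\le C$ w.p.a.1, and $kN\le(1-3\delta)T$. A union bound over a net of size $(C/\varrho)^{kN}$ proves the claim when $\varrho$ is a small constant.

*The bound on $Z_1$.* By (2.2), $Y\le\eta^2\sum_a\theta_a^{-2}\le\ell^{-1}$.

*The bounds on $Z_3$ and $Z_4$.* Let $O$ be an independent Haar-distributed orthogonal circulant matrix. It acts by independent uniform rotations on the real Fourier planes, and by independent signs on the one-dimensional Fourier spaces. The projection of $e_t$ on each of these spaces has squared norm at most $2/T$.

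The list $OX^0$ has the same law as $X^0$. Since $O$ is a polynomial in $L$, passing to $OX^0$ preserves $\theta_a$ and $m$, and replaces $w_a$ by $(I_d\otimes O)w_a$. Given $X^0$, Hoeffding's inequality bounds all coordinates of all these vectors by $T^{-1/2}\log T$ w.p.a.1. Therefore
$$
\|\mathbf G\|_{\max}\le T^{-1}(\log T)^2\sum_a|\theta_a|^{-1}\le C(\log T)^2 ,
$$
and $Z_3\le1$.

The same transformation replaces $g(e_T)$ by $g(O^{\intercal}e_T)$. The vector $O^{\intercal}e_T$ has covariance $I/T$, and consists of independent centered blocks of squared norm at most $2/T$. So $g(O^{\intercal}e_T)$ has conditional mean $m$, and its entries have conditional variance at most $C\|\mathbf G\|_F^2/T^2\le C\ell T^{-2/3}$. Chebyshev's inequality gives $Z_4\le1$ w.p.a.1.

*The bound on $Z_2$.* Let a superscript $(i)$ refer to the list with $x_i^0$ removed, and put $g_i=g^{(i)}(x_i^0)$. Let $\mathbf X=(\mathbf x_1,\dots,\mathbf x_N)$ be built from the demeaned series, and write $\mathbf X(\mathbf X^{\intercal}\mathbf X)^{-1}=(\hat{\mathbf x}_1,\dots,\hat{\mathbf x}_N)$. This matrix has bounded norm by the first step.

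The columns of $\hat{\mathbf x}_i$ span $\mathcal M^{(i)}\ominus\mathcal M$, and $\mathbf x_i^{\intercal}\hat{\mathbf x}_i=I$. With $\mathbf D_\eta=\mathbf D-\mathrm i\eta$, Schur's formula therefore gives
$$
g_i^{-1}=\hat{\mathbf x}_i^{\intercal}(\mathbf D_\eta-\mathbf D_\eta\mathbf G\mathbf D_\eta)\hat{\mathbf x}_i .
$$
Summing over $i$,
$$
\sum_i\|g_i^{-1}\|\le CN+\sum_a\frac1{|\theta_a|}\sum_i\|\hat{\mathbf x}_i^{\intercal}\mathbf D_\eta w_a\|^2\le CT .
$$
Thus $\|g_i^{-1}\|\le C$ for some $i$. By (4.8) and the Gaussian form of (4.2), $\max_i\|g_i-m\|\le C\ell^2T^{-1/3}$ w.p.a.1. Hence $\|m^{-1}\|\le C$. ∎

#### The test function

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a set $\mathcal A\subset\mathbb Z^r$, put
$$
f(u)=\sum_{z\in\mathcal A}\prod_{b\le r}\chi\big(64(u_b-z_b)^2\big).
$$
This function takes values in $[0,1]$, and its derivatives are bounded uniformly in $\mathcal A$. For a list of $N$ series define
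$$
F=\mathbf 1\{\text{nondegenerate}\}\;f(\tilde\nu_1,\dots,\tilde\nu_r)\prod_{b\le r}\prod_{j\le4}\chi(Z_{j,b}).
$$
If the product of cutoffs is nonzero, then $Y\le1/8$ for each $b$. By (4.5), the factor $f$ is then the indicator of $(\nu(\mathbf D_b,\cdot))_{b\le r}\in\mathcal A$.

Call a list $X'$ of $N-1$ series *good* if it is nondegenerate and, for each $\mathbf D_b$,
$$
Y\le2dk+1,\qquad \|m^{-1}\|\le2\ell,\qquad Z_3\le6. \tag{4.9}
$$
In the next two lemmas $X'$ is fixed, and $\mathbf G$, $m$ and $Y$ refer to $X'$.

**Lemma 4.3.** If $X'$ is not good, then $\mathbb EF(X',x^0)\le T^{-10}$.

*Proof.* Outside an event of probability $T^{-10}$, we have for all $b,\alpha,p$
$$
\|g(x^0)-m\|\le C\ell\,\|\mathbf G\|_F/T,\qquad |(\mathbf G\mathbf x^0)_{\alpha p}|\le\ell\,T^{-1/2}\|\mathbf Ge_\alpha\|.
$$
Suppose that these bounds hold and that $F(X',x^0)>0$. We show that $X'$ must be good.

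It is nondegenerate, and (4.8) gives the first two bounds in (4.9). Hence $\|g(x^0)^{-1}\|\le3\ell$. By (4.4), $\|\mathbf Ge_\alpha\|^2\le\|\mathbf G\|_{\max}/\eta$. So (4.6) gives
$$
\|\mathbf G^+-\mathbf G\|_{\max}\le C\ell^4T^{-1/3}\|\mathbf G\|_{\max}.
$$
Since $\|\mathbf G^+\|_{\max}\le2\ell$, we get $\|\mathbf G\|_{\max}\le4\ell$, and then $\|\mathbf G^+-\mathbf G\|_{\max}\le1$. Thus $Z_3\le eZ_3^+\le6$. ∎

#### Replacing one series

**Lemma 4.4.** If $X'$ is good and $x$ satisfies (4.1), then
$$
|\mathbb EF(X',x)-\mathbb EF(X',x^0)|\le\ell^Cq^2/T .
$$

*Proof. Step 1: the quadratic forms.* For each $\mathbf D_b$ put $\delta=m^{-1}(g(x)-m)$, and consider the following real functions of $x$:

- (a) the entries of $\operatorname{Re}\delta$;
- (b) the entries of $\operatorname{Im}\delta$;
- (c) the real and imaginary parts of all products of two entries of $\mathbf G\mathbf x$;
- (d) the real and imaginary parts of the entries of $\eta\,\mathbf x^{\intercal}\mathbf G^2\mathbf x$.

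List these $O(T^2)$ functions as $\zeta=(\zeta_\gamma)$, and call those in (b)–(d) *thin*. Up to an additive constant, $\zeta_\gamma=x^{\intercal}A_\gamma x$ with $A_\gamma$ real and symmetric. We claim that
$$
\|A_\gamma\|_F\le\ell^CT^{2/3},\qquad \|A_\gamma\|_{\max}\le\ell^C,\qquad |\mathbb E\zeta_\gamma|\le\ell^CT^{-1/3}, \tag{4.10}
$$
and that the thin forms also satisfy
$$
\sum_t|(A_\gamma)_{tt}|\le\ell^CT^{2/3}. \tag{4.11}
$$

By (4.4) and (4.9),
$$
\|\mathbf G\|_F\le C/\eta,\qquad \operatorname{tr}\operatorname{Im}\mathbf G\le C/\eta,\qquad \|\mathbf G\|_{\max}\le2\ell,\qquad \|\mathbf Ge_\alpha\|^2\le2\ell/\eta .
$$
The matrix of an entry of $g(x)$ is a $T\times T$ block of $\mathbf G$ with its rows and columns shifted cyclically. This proves (4.10) for (a) and (b), which are centered.

For (4.11) in case (b), write
$$
\operatorname{Im}(m^{-1}g)=\operatorname{Re}(m^{-1})\operatorname{Im}g+\operatorname{Im}(m^{-1})\operatorname{Re}g .
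$$
In the first term use $2|\operatorname{Im}\mathbf G_{\alpha\beta}|\le\operatorname{Im}\mathbf G_{\alpha\alpha}+\operatorname{Im}\mathbf G_{\beta\beta}$. In the second use $\|\operatorname{Im}(m^{-1})\|\le4\ell^2\|\operatorname{Im}m\|\le C\ell^2/(T\eta)$.

In case (c) the matrix comes from $uv^{\intercal}$, where $u$ and $v$ are shifted pieces of rows of $\mathbf G$. Its Frobenius norm and its absolute diagonal sum are at most $\|u\|\|v\|\le2\ell/\eta$, and its entries are at most $4\ell^2$.

In case (d) use $\|\eta\mathbf G^2\|_F\le\|\mathbf G\|_F$ and $|(\mathbf G^2)_{\alpha\beta}|\le\|\mathbf Ge_\alpha\|\|\mathbf Ge_\beta\|$. In cases (c) and (d), the bound on the mean follows from (4.11). This proves the claim.

Let $\mathcal K=\{\max_\gamma|\zeta_\gamma|\le q^{1/2}\}$. By (4.2), (4.3) and (4.10), for both $x$ and $x^0$,
$$
\mathbb P(\zeta\notin\mathcal K)\le T^{-20},\qquad \mathbb E\zeta_\gamma^4\le\ell^C(T^{-4/3}+q^4/T). \tag{4.12}
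$$

*Step 2: $F$ as a function of $\zeta$.* If $\zeta(x)\in\mathcal K$, then $g=m(I+\delta)$ is invertible, so Lemma 4.1 applies. Also $\operatorname{Im}m>0$, since $\operatorname{Im}m$ is the mean of $\operatorname{Im}g\ge0$ and the latter is positive definite with positive probability. We obtain
$$
\mathbf G^+_{\alpha\beta}=\mathbf G_{\alpha\beta}-\sum_{p,p'}\big[(I+\delta)^{-1}m^{-1}\big]_{pp'}(\mathbf G\mathbf x)_{\alpha p}(\mathbf G\mathbf x)_{\beta p'},
$$
$$
\eta\operatorname{tr}(\mathbf G^+-\mathbf G)=-\operatorname{tr}\big[(I+\delta)^{-1}m^{-1}\,\eta\,\mathbf x^{\intercal}\mathbf G^2\mathbf x\big],
$$
$$
\arg\det g=\arg\det m+\operatorname{Im}\log\det(I+\delta).
$$
We use the first formula for $Z_2^+,Z_3^+,Z_4^+$, and the other two, with (4.7), for $Y^+$ and $\tilde\nu^+$. This gives $F(X',x)=\Phi(\zeta(x))$, where $\Phi$ is a smooth function on the cube $\mathcal K$ determined by $X'$.

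The function $\Phi$ is constant on the set where all thin coordinates vanish. Consequently
$$
\partial_\gamma\partial_{\gamma'}\Phi(0)=0\quad\text{unless $\gamma$ or $\gamma'$ is thin.} \tag{4.13}
$$

For a smooth function $h$ on $\mathcal K$, put
$$
[h]=\sum_{j=1}^4\sum_{\gamma_1,\dots,\gamma_j}\sup_{\mathcal K}|\partial_{\gamma_1}\cdots\partial_{\gamma_j}h| .
$$
If $\psi$ is a function of boundedly many variables whose derivatives of orders one to four are bounded by $B$ on the relevant range, the chain rule gives $[\psi(h_1,h_2,\dots)]\le CB(1+\sum_i[h_i])^4$.

Each of $\mathbf G^+_{\alpha\beta}$, $Y^+$ and $\tilde\nu^+$ depends on boundedly many coordinates and has $[\,\cdot\,]\le\ell^C$. The entries of $m^+$ are averages of entries of $\mathbf G^+$, so they obey the same bound. On $\mathcal K$ we have $\|\mathbf G^+-\mathbf G\|_{\max}\le\ell^Cq^{1/2}$, and hence $\|(m^+)^{-1}\|\le3\ell$. It follows that $[Z_2^+]+[Z_4^+]\le\ell^C$.

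All derivatives of $\cosh$ are bounded by $\cosh$, and $\cosh(u+v)\le e\cosh u$ for $|v|\le1$. Summing over the entries gives $[Z_3^+]\le\ell^CZ_3\le6\ell^C$. Therefore
$$
[\Phi]\le\ell^C. \tag{4.14}
$$

Let $\mathcal P$ be the cubic Taylor polynomial of $\Phi$ at $0$. By (4.12), (4.14) and Hölder's inequality, for both $x$ and $x^0$,
$$
\mathbb E|F-\mathcal P(\zeta)|\le\ell^C(T^{-4/3}+q^4/T). \tag{4.15}
$$

*Step 3: comparison of moments.* The coefficients of $\mathcal P$ have absolute sum at most $\ell^C$, so it suffices to compare monomials. Let $\kappa_j$ be the cumulants of a coordinate of $T^{1/2}x$. Then $|\kappa_3|+|\kappa_4|\le C$ and $|\kappa_6|\le CTq^2$.

The means $\mathbb E\zeta_\gamma$ are the same for $x$ and $x^0$. For two forms with matrices $A$ and $A'$, the covariances differ by
$$
T^{-2}\kappa_4\sum_tA_{tt}A'_{tt}.
$$
This is always at most $\ell^C/T$ in modulus, and it is at most $\ell^CT^{-4/3}$ if one form is thin. In the quadratic part of $\mathcal P$, one form is thin by (4.13). In the cubic part, each covariance is multiplied by a mean of size at most $\ell^CT^{-1/3}$.

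It remains to compare the third joint cumulants of three forms $A,A',A''$. Expand them over partitions of the six indices. The pairings contribute equally for $x$ and $x^0$. Up to constants and permutations of the forms, the remaining terms are $T^{-3}$ times
$$
\kappa_6\sum_tA_{tt}A'_{tt}A''_{tt},\quad
\kappa_4\sum_{t,t'}A_{tt}A'_{tt'}A''_{tt'},\quad
\kappa_3^2\sum_{t,t'}A_{tt'}A'_{tt'}A''_{tt'},\quad
\kappa_3^2\sum_{t,t'}A_{tt}A'_{tt'}A''_{t't'}.
$$
By (4.10), these four expressions are at most $\ell^C$ times $T^2q^2$, $T^{4/3}$, $T^{4/3}$ and $T^{5/3}$, respectively. For the last one we used $\|A'\|\le\|A'\|_F$.

Hence the two expectations of $\mathcal P(\zeta)$ differ by at most $\ell^C(T^{-4/3}+q^2/T)$. Since $q^2\ge T^{-1/3}$, the lemma follows from (4.15). ∎

#### Completion of the proof

Replace the Gaussian series by $x_1,\dots,x_N$, one at a time. At step $i$, condition on the list $X'$ of the other $N-1$ series. If $X'$ is good, use Lemma 4.4. Otherwise use Lemma 4.3 and $F\ge0$. In both cases
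$$
\mathbb E\big[F(X',x_i)\mid X'\big]\ge\mathbb E\big[F(X',x_i^0)\mid X'\big]-\ell^Cq^2/T .
$$
Summing over $i$ gives $\mathbb EF(X)\ge\mathbb EF(X^0)-\ell^Cq^2$, and $\ell^Cq^2\to0$. By Lemma 4.2, uniformly in $\mathcal A$,
$$
\mathbb P\big((\nu(\mathbf D_b,X))_b\in\mathcal A\big)\ge\mathbb EF(X)\ge\mathbb P\big((\nu(\mathbf D_b,X^0))_b\in\mathcal A\big)-o(1).
$$
This is the assertion about total variation.

Taking $\mathcal A=\mathbb Z^r$ shows that $F(X)>0$ w.p.a.1. Thus, w.p.a.1, $X$ is nondegenerate and, for each $\mathbf D_b$,
$$
Y\le1/8,\qquad \|m^{-1}\|\le2\ell,\qquad \|g(e_T)-m\|\le2\ell^{-4}. \tag{4.16}
$$
This proves Theorem 2.3. ∎

### 4.3. Proof of Theorem 2.1

#### The determinantal equation

The difference operator $\nabla=L^{-1}-I$ is invertible on $\mathbb H$. Its inverse is the summation operator, whose singular values are of order $T/l$. For a list $X$, set
$$
U(X)=\operatorname{span}\{P_{\mathbb H}L^jx_i:\ 1\le j<k\},\qquad W(X)=\nabla^{-1}V(X).
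$$
Since $\nabla^{-1}(I-L)=L$, the space $W(X)$ is spanned by $U(X)$ and the vectors $\nabla^{-1}P_{\mathbb H}x_i$.

With indices modulo $T$, the difference $\tilde y_{t+1}-\tilde y_t$ equals the demeaned $\Delta y_t$. Hence, under (1.1) and for nondegenerate $X$, the $\lambda_j$ are the eigenvalues of the compression of $P_W$ to $V\ominus U$. We use this description to define $\lambda_j(X)$ for any nondegenerate list.

For $s\in(0,1)$, define the bounded operator
$$
\mathbf D_s=\begin{pmatrix}sI&-\nabla^{\intercal}\\-\nabla&\nabla\nabla^{\intercal}\end{pmatrix}\quad\text{on }\mathbb H^2 .
$$
It commutes with $I_2\otimes L$. Its quadratic form at $(u,u')$ is $\|u-\nabla^{\intercal}u'\|^2-(1-s)\|u\|^2$.

**Lemma 4.5.** Let $X$ be a nondegenerate list of $p$ series with $(k+1)p<T$. Then
$$
\nu(\mathbf D_s,X)=T-1-(k+1)p+\#\{j:\lambda_j(X)>s\}. \tag{4.17}
$$

*Proof.* Let $\mathcal Q$ and $\mathcal B$ be the compressions of $P_W$ and $\nabla\nabla^{\intercal}$ to $\mathcal N=\mathcal N(X)$. Note that $\mathcal B>0$ and $\mathbb H\ominus W=\nabla^{\intercal}\mathcal N$. Completing the square in $u'$ shows that the compression of $\mathbf D_s$ to $\mathcal N^2$ equals
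$$
J^{\intercal}\big[(\mathcal Q-1+s)\oplus\mathcal B\big]J,\qquad J(u,u')=(u,\ u'-\mathcal B^{-1}P_{\mathcal N}\nabla u). \tag{4.18}
$$
The nonzero eigenvalues of $\mathcal Q$ are those of $P_W(I-P_V)P_W$. So the spectrum of $\mathcal Q$ consists of the $p$ numbers $1-\lambda_j(X)$ and $T-1-(k+1)p$ further zeros. Sylvester's law of inertia gives (4.17). ∎

#### The Gaussian input

We use the following known facts under Assumption 2.

(i) By [2] for $k=1$ and [3] for general $k$, the $\lambda_j(X^0)$ can be coupled with points $z_1\ge\dots\ge z_N$ in $(0,1)$ whose density is proportional to
$$
\prod_{i<j}|z_i-z_j|\prod_jz_j^{N/2-1}(1-z_j)^{(T-(k+1)N)/2-1}.
$$
For each $\varepsilon>0$, the coupling satisfies $\max_j|\lambda_j(X^0)-z_j|\le N^{-1+\varepsilon}$ w.p.a.1. Moreover, (2.1) holds for $X^0$.

(ii) The $z_j$ have the law of the squared sample canonical correlations of two independent Gaussian vectors of dimensions $N$ and $2N-1$, with sample size $n-2$. By the rigidity theorem of [19], for each $\varepsilon>0$, w.p.a.1,
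$$
|z_j-\bar z_j|\le N^{-2/3+\varepsilon}j^{-1/3}\qquad\text{for all } j\le N/2 .
$$
Here $\bar z_j$ are the quantiles of the Wachter law, which has a square-root upper edge at $\lambda_++O(1/N)$.

Fix $h\in\mathbb R$ and put $s=\lambda_++\sigma_Th$. We verify (2.2) for $\mathbf D_s$. By (i), (ii) and the monotonicity of $\lambda_j$ in $j$, w.p.a.1
$$
s-\lambda_j(X^0)\ge c(j/T)^{2/3}\qquad\text{for } T^\varepsilon\le j\le N .
$$
The Airy$_1$ process has almost surely no point at $h$. So, by (i), $\min_j|\lambda_j(X^0)-s|\ge T^{-2/3-\varepsilon}$ w.p.a.1. Therefore
$$
\sum_j|\lambda_j(X^0)-s|^{-1}\le CT,\qquad \sum_j|\lambda_j(X^0)-s|^{-2}\le CT^{4/3+3\varepsilon}. \tag{4.19}
$$

Next we show that $\mathcal B\ge c$ w.p.a.1. Let $\mathcal L\subset\mathbb H$ be spanned by the Fourier modes with $1\le|l|\le N/8$. Standard bounds for Gaussian matrices give, w.p.a.1, $\|X^0\|\le C$ and $\|(X^0)^{\intercal}v\|\ge c\|v\|$ for all $v\in\mathcal L$. Every $u\in\mathcal N(X^0)$ satisfies $(X^0)^{\intercal}u=0$, so
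$$
\|P_{\mathcal L}u\|\le C\|u-P_{\mathcal L}u\|\le C\|\nabla^{\intercal}u\| .
$$
Hence $\|u\|\le C\|\nabla^{\intercal}u\|$ on $\mathcal N(X^0)$, as claimed.

It follows that $J^{-1}$ and $\mathcal B^{-1}$ are bounded. Invert (4.18) and take trace norms and Frobenius norms. Since $1-s\ge c$, the bounds (4.19) give (2.2).

Now apply Theorem 2.3 to $\mathbf D_{s_1},\dots,\mathbf D_{s_r}$, where $s_b=\lambda_++\sigma_Th_b$. By (4.17), the counts $\#\{j:\lambda_j>s_b\}$ have the same joint limiting law for $X$ as for $X^0$. The event $\lambda_b\le s_b$ says that the $b$-th count is less than $b$. Thus (2.1) follows from (i). ∎

### 4.4. Proof of Theorem 2.2

Let $X^+=(X,e_T)$, and write $U^+,V^+,W^+,\lambda_j^+$ for the associated objects. We first express Johansen's statistics through $X^+$.

The space $U^+$ is obtained from $U(X)$ by adding the demeaned dummies $e_1,\dots,e_{k-1}$. Including these dummies among the regressors amounts to discarding the observations $t<k$. Also, $\nabla$ maps the demeaned linear trend to $-TP_{\mathbb H}e_T$. So $W^+$ is spanned by $U^+$, the demeaned lagged levels and the demeaned trend.

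Consequently the $\lambda_j^J$ are the eigenvalues of the compression of $P_{W^+}$ to $V^J\ominus U^+$, where
$$
V^J=V(X)+U^+ .
$$
When $X^+$ is nondegenerate, $V^J$ is a hyperplane in $V^+$.

Fix $h\in\mathbb R$ and put $s=\lambda_++\sigma_Th$. We prove that, w.p.a.1,
$$
\#\{j:\lambda_j>s\}=\#\{j:\lambda_j^+>s\}=\#\{j:\lambda_j^J>s\}. \tag{4.20}
$$
Applying this on finite grids of values of $h$, and using the tightness in Theorem 2.1, gives Theorem 2.2.

#### Adding the dummy series

Work on the event (4.16) for $\mathbf D_s$. There $|\theta_a|\ge\eta$ for all $a$. Put
$$
\mathbf G_0=\sum_a\theta_a^{-1}w_aw_a^{\intercal},\qquad g_0(x)=\mathbf x^{\intercal}\mathbf G_0\mathbf x .
$$
Comparing the spectral sums term by term gives
$$
\|g_0(x)-\operatorname{Re}g(x)\|\le\|\operatorname{Im}g(x)\|,\qquad \|\mathbf G_0\mathbf x\|^2\le2\eta^{-1}\|\operatorname{Im}g(x)\|. \tag{4.21}
$$
Let $x^0\sim N(0,I/T)$ be independent of $X$. By (4.16) and (4.2), $\|g(x)-m\|\le2\ell^{-4}$ w.p.a.1 for both $x=e_T$ and $x=x^0$. Since $\|\operatorname{Im}m\|\le C/(T\eta)$, for both vectors we get
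$$
\|\operatorname{Im}g(x)\|\le C\ell^{-4},\qquad \|g_0(x)-m\|\le C\ell^{-4},\qquad \|g_0(x)^{-1}\|\le3\ell. \tag{4.22}
$$
In particular, $(X,x)$ is nondegenerate.

The space $\mathcal M(X)$ is the direct sum of $\mathcal M(X,x)$ and the range of $\mathbf G_0\mathbf x$. These two spaces are orthogonal for the form $\mathbf D_s$, and on the second the form has matrix $g_0(x)$. So $s$ differs from every $\lambda_j(X,x)$. Writing $\iota$ for the number of negative eigenvalues, (4.17) gives
$$
\#\{j:\lambda_j(X,x)>s\}-\#\{j:\lambda_j>s\}=k+1-\iota(g_0(x)). \tag{4.23}
$$

Now take a second level $s'=\lambda_++\sigma_Th'$, and mark its quantities by a prime. The resolvent identity gives
$$
\|m-m'\|\le C|s-s'|\,\|\mathbf G\|_F\|\mathbf G'\|_F/T\le C\ell^2T^{-1/3}.
$$
Thus $g_0(e_T)$ and $g_0'(x^0)$ are real symmetric matrices within $C\ell^{-4}$ of $m$. Since $\|m^{-1}\|\le2\ell$, every matrix on the segment between them is invertible. Hence $\iota(g_0(e_T))=\iota(g_0'(x^0))$.

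By (4.23), w.p.a.1,
$$
\#\{j:\lambda_j^+>s\}-\#\{j:\lambda_j>s\}=\#\{j:\lambda_j(X,x^0)>s'\}-\#\{j:\lambda_j>s'\}.
$$
Theorem 2.1 applies both to $X$ and to the $N+1$ series $(X,x^0)$, whose centerings differ by $O(1/T)$. If $h'$ is large, both counts on the right therefore vanish with limiting probability arbitrarily close to one. The left side does not depend on $h'$. This proves the first equality in (4.20). It also shows that $\lambda_1^+-\lambda_+=O_P(T^{-2/3})$.

#### Passing to the hyperplane

Let $v$ be a unit vector in $V^+\ominus V^J$, and let $\mathcal C$ be the compression of $P_{W^+}$ to $V^+$. Apply the inertia decomposition used above to $s-\mathcal C$, with the single constraint $v$. It shows that the second equality in (4.20) holds provided
$$
v^{\intercal}(s-\mathcal C)^{-1}v>0 .
$$
Since $v\perp U^+$, the left side equals $\sum_jv_j^2/(s-\lambda_j^+)$, where $\sum_jv_j^2=1$. All $|s-\lambda_j^+|$ are at most one. Separating the terms with $\lambda_j^+>s$ gives
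$$
v^{\intercal}(s-\mathcal C)^{-1}v\ge1-2\max(\lambda_1^+-s,0)\,\|(s-\mathcal C)^{-1}v\|^2. \tag{4.24}
$$
It remains to show that $\|(s-\mathcal C)^{-1}v\|^2=o_P(T^{2/3})$.

Take $x=e_T$, so that the first column of $\mathbf x$ is $(e_T,0)$. Define
$$
w=(u,u')=\mathbf G_0\mathbf x\,g_0(e_T)^{-1}e_1\in\mathcal M(X).
$$
By (4.21) and (4.22), $\|w\|^2\le C\ell^{-1}T^{2/3}$.

The relation $\mathbf x^{\intercal}w=e_1$ shows that $u'\perp V^+$, that $u\perp V^J$, and that $\langle u,e_T\rangle=1$. Hence $P_{V^+}u=av$ for some $a$ with $|a|\ge1$.

The vector $\mathbf D_sw$ is orthogonal to $\mathcal M(X^+)$. Its second component gives $u-\nabla^{\intercal}u'=P_{W^+}u$. Its first component then gives
$$
z:=(P_{W^+}-1+s)u\in V^+,\qquad \|z\|\le\|u\| .
$$
Since $(P_{W^+}-s)(P_{W^+}-1+s)=s(1-s)I$, we have $(P_{W^+}-s)z=s(1-s)u$. Projecting onto $V^+$ yields $(\mathcal C-s)z=s(1-s)av$. Therefore
$$
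\|(s-\mathcal C)^{-1}v\|^2\le C\|w\|^2\le C\ell^{-1}T^{2/3}.
$$
The right side of (4.24) is thus $1-o_P(1)$. This proves (4.20) and Theorem 2.2. ∎
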